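\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EF}{\textup{EF}}
\newcommand{\PO}{\textup{PO}}
\newcommand{\HEF}[1]{\textup{HEF-}\ensuremath{#1}}
\newcommand{\Existence}{\HEF{k}\textup{-\textsc{Existence}}}
\newcommand{\Partition}{\textup{\textsc{Partition}}}
\newcommand{\Coloring}{\textup{\textsc{3-Coloring}}}

\title{Simpler Hardness Proofs for Fair Division with Hidden Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible goods is envy-free up to $k$ hidden goods (\HEF{k}) if all envy disappears once at most $k$ goods are concealed from everyone but their owners. Hosseini, Sikdar, Vaish, Wang, and Xia showed that deciding whether such an allocation exists is NP-complete for identical valuations and every fixed $k$, and for binary valuations when $k=0$. We give simpler, self-contained proofs. For identical valuations, the argument is two applications of the pigeonhole principle. For binary valuations, a direct count replaces a long structural analysis. The proofs also yield more: for both classes and every fixed $k$, it is NP-hard to distinguish instances that have an envy-free and Pareto optimal allocation from instances that have no \HEF{k} allocation.
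\end{abstract}

\section{Introduction}

Indivisible goods cannot always be allocated without envy. \citet{HSV+20} proposed measuring the shortfall by the amount of information that has to be withheld. An allocation is \emph{envy-free up to $k$ hidden goods} (\HEF{k}) if the owners can conceal at most $k$ goods in total so that nobody prefers the visible part of another bundle to the whole of her own.

Their main theorem says that, for every fixed $k$, deciding whether an \HEF{k} allocation exists is NP-complete even for identical valuations. They accompany it with hardness results for binary valuations. To handle $k \geq 1$, their reductions plant $k$ goods that every solution is forced to hide, and then analyze what is left.

It is easier to supply \emph{more} copies of a good than can be hidden. Let $k=1$, and consider four agents who all have the valuation in one row of the following table.

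\begin{center}
\small
\begin{tabular}{c|ccc|cc}
 & $g_1$ & $g_2$ & $g_3$ & $d_1$ & $d_2$\\ \hline
First instance & $1$ & $2$ & $3$ & $3$ & $3$\\
Second instance & $2$ & $2$ & $2$ & $3$ & $3$
\end{tabular}
\end{center}

The first instance has the envy-free allocation $(\{g_1,g_2\},\{g_3\},\{d_1\},\{d_2\})$. In the second, one of $d_1,d_2$ stays visible whichever good is hidden, so every agent needs utility at least $3$. Two agents own neither $d_1$ nor $d_2$, and they cannot both obtain $3$ from $g_1,g_2,g_3$. Hence the second instance has no \HEF{1} allocation. The general proof is no longer than this example.

\paragraph{Our Contributions}
We reprove all the hardness results of \citet{HSV+20} on the existence of \HEF{k} allocations. Numbered references are to the arXiv version of their paper.
\begin{itemize}
\item For \emph{identical} valuations, Theorem~\ref{thm:identical} implies their Theorem~1, with the same numbers of agents and goods. Their proof uses two kinds of auxiliary goods. It determines the hidden set, locates one special good by an averaging argument, and then extracts a partition. Ours uses one kind of auxiliary good and needs only the last step.

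\item For \emph{binary} valuations, Theorem~\ref{thm:binary} implies their Proposition~3, Corollary~1, and Theorem~2. Their proof for $k=0$ establishes six structural properties, two of them by following paths through a graph. A second reduction then handles general $k$ together with Pareto optimality. We use one reduction and a counting argument for all of these. It also covers $k \geq 1$ without Pareto optimality, a case their results do not address.

\item In both reductions, yes-instances need no hidden goods at all. Consequently, for $n$ agents, the least number of hidden goods is hard to approximate within an additive error of $n-3$ (Corollary~\ref{cor:regret}).
\end{itemize}
The only results we assume are the NP-completeness of \Partition{} and of \Coloring{}. We do not revisit the separate problem of choosing hidden goods for a \emph{given} allocation (their Theorems~3 and~4).

\section{Related Work}

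The case $k=0$ predates hidden goods. Deciding whether an envy-free allocation exists is NP-complete for additive valuations, by a reduction from \Partition{} \citep{LMM+04}. For binary valuations, hardness was shown by \citet[Proposition~21]{BL08} when Pareto optimality is also required, and by \citet[Theorem~11]{AGM+15} when it is not. The proofs of \citet{HSV+20} are the only ones we know for $k \geq 1$ in these two classes, and they are our point of comparison. \citet{PSV22} and \citet{BBS22} study hidden goods when envy is restricted to the edges of a social network.

Both of our constructions modify those of \citet{HSV+20}. From them we take the use of \Partition{} with $k+3$ agents, and the encoding of a graph by vertex goods and edge agents. The closest precedent for our first argument is due to \citet[Theorem~1]{BKLS25}, who study envy-free \emph{partial} allocations, with no hiding. They add goods worth exactly the target value to a \textsc{3-Partition} instance, so that allocating any one of them forces that value on every agent. We use the same device, with the bound on the hidden set guaranteeing that one such good is seen.

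A short coloring reduction for a related problem is given by \citet[Theorem~1]{PIV25}. They control the edge agents by means of pre-assigned goods, which our model does not have. We control them by replication instead. The two graph operations in our second proof, joining graphs to add their chromatic numbers and shifting colors cyclically to balance the classes, are standard.

\section{Preliminaries}

\paragraph{Problem instance}
There are $n$ agents and $m$ goods. Agent $i$ has a non-negative integer value for each good, and $v_i(B)$ is the sum of her values over a set $B$ of goods. Valuations are \emph{identical} if all the $v_i$ equal one function $v$. They are \emph{binary} if each agent values each good at $0$ or $1$; in the latter case she \emph{approves} the good.

\paragraph{Allocation}
An \emph{allocation} $A=(A_1,\dots,A_n)$ divides all the goods into disjoint, possibly empty, bundles. Agent $i$ owns $A_i$ and has utility $v_i(A_i)$.

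\begin{definition}[\textbf{Hidden goods}; \citealp{HSV+20}]
An allocation $A$ is \HEF{k} if some set $S$ of at most $k$ goods satisfies
\begin{equation}\label{eq:hef}
v_i(A_i) \;\geq\; v_i(A_h \setminus S) \qquad \text{for all agents } i,h.
\end{equation}
Goods in $S$ are \emph{hidden}, and the others are \emph{revealed}. An \HEF{0} allocation is called \emph{envy-free} (\EF{}). An \EF{} allocation is \HEF{k} for every $k \geq 0$.
\end{definition}

\begin{definition}[\textbf{Pareto optimality}]
An allocation is \emph{Pareto optimal} (\PO{}) if no allocation raises the utility of one agent without lowering that of another.
\end{definition}

\begin{remark}\label{rem:po}
If each good is owned by an agent who values it most, then the sum of utilities is maximum, so the allocation is \PO{}. In particular, under identical valuations every allocation is \PO{}.
\end{remark}

\subsection{Relevant Computational Problems}

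\Existence{} asks whether a given instance has an \HEF{k} allocation. It lies in NP, because \eqref{eq:hef} can be checked in polynomial time from $A$ and $S$. We reduce from two NP-complete problems \citep{GJ79}.

\begin{definition}[\Partition]
Given positive integers $x_1,\dots,x_p$ with sum $2T$, can they be split into two parts of sum $T$ each?
\end{definition}

\begin{definition}[\Coloring]
Given a graph $H$, can its vertices be colored with three colors so that adjacent vertices get different colors?
\end{definition}

We may assume that $T$ is an integer, by doubling all the numbers. We may also assume that $H$ has an edge and no isolated vertex, by deleting isolated vertices and adding a disjoint edge.

\section{Theoretical Results}

We begin with the main theorem, in a form that separates the strongest outcome from the weakest.

\begin{theorem}[\textbf{Identical valuations}]\label{thm:identical}
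Fix $k \geq 0$. For $k+3$ agents with identical valuations, it is NP-hard to distinguish instances that have an \EF{} and \PO{} allocation from instances that have no \HEF{k} allocation. In particular, \Existence{} is NP-complete for identical valuations.
\end{theorem}

\begin{proof}
Given an instance of \Partition{}, create $k+3$ agents, $p$ \emph{main goods} worth $x_1,\dots,x_p$, and $k+1$ \emph{dummy goods} worth $T$ each.

($\Rightarrow$) If a partition exists, give its two parts to two agents and one dummy good to each of the others. Every bundle is worth $T$, so the allocation is \EF{}. It is \PO{} by Remark~\ref{rem:po}.

($\Leftarrow$) Take any \HEF{k} allocation. Some dummy good is revealed, since there are $k+1$ of them, so by \eqref{eq:hef} every bundle is worth at least $T$. Some two agents own no dummy good, since there are $k+3$ agents. Their bundles are disjoint sets of main goods, each worth at least $T$ out of a total of $2T$, and therefore form a partition.
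\end{proof}

We turn to binary valuations. Here each edge of a graph is represented by $k+3$ agents. However the goods are allocated and hidden, one of these agents will have utility at most $1$, and she alone enforces the coloring constraint for that edge.

\begin{theorem}[\textbf{Binary valuations}]\label{thm:binary}
Fix $k \geq 0$. For binary valuations, it is NP-hard to distinguish instances that have an \EF{} and \PO{} allocation from instances that have no \HEF{k} allocation.
\end{theorem}

\begin{proof}
Let $H$ be an instance of \Coloring{}. Form a graph $G=(V,E)$ from $k+1$ \emph{layers}, each consisting of three disjoint copies of $H$, by joining every two vertices that lie in different layers. Put $c = 3(k+1)$ and $q=(k+3)|E|$. Since $G$ has an edge and no isolated vertex, $|V| \leq 2|E| < q$.

The goods are the vertices of $G$ and $q$ \emph{dummy goods}. There are $c$ \emph{color agents}, who approve exactly the vertices. For each edge $e$ there are $k+3$ \emph{edge agents}, who approve exactly the dummy goods and the two endpoints of $e$. Thus there are $q$ edge agents in all, and the construction takes polynomial time.

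($\Rightarrow$) Let $\varphi$ be a proper coloring of $H$ with colors in $\mathbb{Z}_3$. Index the three copies in each layer by $r \in \mathbb{Z}_3$, and give vertex $u$ of copy $r$ in layer $\ell$ the color $(\varphi(u)+r,\ell)$. This is a proper $c$-coloring of $G$. Its classes have equal size, as each contains exactly one copy of every vertex of $H$.

Give one class to each color agent and one dummy good to each edge agent. A color agent values all classes equally and dummy goods at $0$. An edge agent values her own bundle at $1$ and every bundle at most $1$, because no class contains both endpoints of her edge. So the allocation is \EF{}. Every good is approved by its owner, so it is \PO{} by Remark~\ref{rem:po}.

($\Leftarrow$) Take any \HEF{k} allocation. For each edge $e$, at most two of its $k+3$ agents own an endpoint of $e$, and at most $k$ own a hidden good. Choose an agent $a_e$ of $e$ who owns neither. Her utility is the number of dummy goods she owns, and these are all revealed. If she owned two, then by \eqref{eq:hef} each of the $q$ edge agents would need two goods, whereas there are only $q+|V|<2q$ goods. Hence $a_e$ has utility at most $1$, and \eqref{eq:hef} gives
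\begin{equation}\label{eq:one}
\text{no bundle contains two revealed goods that $a_e$ approves.}
\end{equation}

Label each revealed good with its owner, and give each hidden good a new label of its own. This uses at most $q+c+k$ labels. By \eqref{eq:one}, two goods approved by the same $a_e$ have different labels. In particular, adjacent vertices have different labels. Also, a dummy good shares its label with no other good, since every $a_e$ approves all the dummy goods and every vertex is approved by some $a_e$. The dummy goods therefore use up $q$ labels, and the remaining labels properly color $G$ with at most $c+k = 4k+3$ colors.

Different layers use disjoint sets of colors, and $4k+3<4(k+1)$. So some layer uses at most three colors, and $H$ is $3$-colorable.
\end{proof}

An \EF{} and \PO{} allocation is both \HEF{k} and \PO{}. The two theorems therefore apply whether or not efficiency is required.

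\begin{corollary}\label{cor:decision}
Fix $k \geq 0$. For identical valuations, and also for binary valuations, \Existence{} is NP-complete, and it is NP-hard to decide whether some allocation is both \HEF{k} and \PO{}.
\end{corollary}

Finally, let $\kappa(A)$ be the least $k$ for which $A$ is \HEF{k}. The \emph{regret} of $A$ is $\kappa(A)-\min_B \kappa(B)$, where $B$ ranges over all allocations. The round-robin algorithm always achieves $\kappa(A) \leq n-1$ \citep[Remark~2]{HSV+20}. In the worst case, little improvement is possible.

\begin{corollary}\label{cor:regret}
Fix $n \geq 3$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds an allocation with regret at most $n-3$ on every instance with $n$ agents and identical valuations.
\end{corollary}

\begin{proof}
Put $k=n-3$. Such an algorithm returns an \HEF{k} allocation whenever an \EF{} allocation exists. As $k$ is fixed, we can test its output in polynomial time by trying every set of at most $k$ goods. This distinguishes the two cases of Theorem~\ref{thm:identical}.
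\end{proof}

\section{Future Work}

Corollary~\ref{cor:regret} leaves one value undecided: can regret $n-2$ be guaranteed in polynomial time for $n \geq 3$ agents? It would also be interesting to know the best achievable regret, as a function of $n$, for binary valuations, where our reduction uses many more agents than hidden goods.

\end{document}
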